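\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\sg{\sigma}
\def\Lam{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\sub{\subseteq}
\def\rd{\dot R}
\def\w{\mathcal W}
\def\dW{\dot{\mathcal W}}
\def\hW{\hat{\mathcal W}}
\def\hw{\hat w}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\ext{{\textstyle\bigwedge^2}}

\begin{document}

\title[Presentation by conjugation]{Root systems extended by an arbitrary abelian group:\\ Presentation by conjugation via binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

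\begin{abstract}
We determine the group given by the presentation by conjugation of a root system extended by an abelian group $G$, with no hypothesis on $G$ or on the rank. It is the direct product of an explicit Weyl group and a sum of shortened Reed--Muller codes. This settles the existence of the presentation by conjugation for the hyperbolic Weyl groups of affine reflection systems, and answers a question of Hofmann. The underlying root system may also be of Kac--Moody type. In that case every finite abelian group occurs as the kernel of the map onto the linear reflection group.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $R^\times$ be the set of non-isotropic roots of a root system $R$, and write $s_a$ for the reflection in $a\in R^\times$. Consider the group $\hW$ with

generators: $\hw_a$, $\;a\in R^\times$,

relations: $\hw_a^2=1,\quad \hw_a\hw_b\hw_a=\hw_{s_a(b)}\quad(a,b\in R^\times)$.

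\noindent There is a natural epimorphism $\psi$ from $\hW$ onto the Weyl group $\w$. One says that $\w$ has the {\it presentation by conjugation} when $\psi$ is injective. The following results on $\ker(\psi)$ are known.

\begin{itemize}
\item It is trivial for finite and Kac--Moody Weyl groups (\cite{St}, \cite[Proposition 5.3.3]{MP}), and for simply laced extended affine Weyl groups of rank $>1$ (\cite{K}).
\item For the other reduced extended affine root systems, Azam and Shahsanaei \cite{AS1,AS2} proved that it is a finite elementary abelian $2$-group, in bijection with the set of {\it integral collections}. It is trivial exactly when $R$ is minimal (\cite{H1}); see \cite{APT} for a criterion in terms of reflectable bases.
\item For a reduced irreducible finite root system extended by a {\it free} abelian group $G$, assumed to have a {\it twist decomposition} in the non-simply laced case, Hofmann \cite{H2} proved that it is isomorphic to the kernel of $\hW^{ab}\to\w^{ab}$.
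\item In type $A_1$, Hofmann \cite{H3} defined $\w$ for every abelian group $G$. For free $G$ he proved that $\psi$ is injective if and only if a certain subset of $G/2G$ is {\it $2$-independent}. He asked whether freeness can be weakened or omitted, and predicted a role for $2$-independence in types $B$ and $C$.
\end{itemize}
Presentations of $\w$ with other relations are given in \cite{A2} and, for type $A_1$ and torsion-free $G$, in \cite{AN}.

In this work $G$ is any abelian group, no twist decomposition is assumed, and the underlying root system is locally finite of any rank or of Kac--Moody type. Our main result (Theorem \ref{main}) is an isomorphism
$$\hW\cong\w\times K(R),$$
where $K(R)$ is a binary code read off from the orbits of roots.

Section \ref{prel} fixes the notation and defines $K(R)$. In Section \ref{weyl} we construct $\w$ in the generality needed. It is the usual (hyperbolic) Weyl group whenever the underlying root system is locally finite and $G$ is torsion-free, and it is Hofmann's group in type $A_1$. In the remaining cases the definition is part of the result.

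In Section \ref{pres} we prove the main theorem and apply it. Corollary \ref{hofmann} shows that freeness can be omitted from Hofmann's theorem. Corollary \ref{ars} and Remark \ref{bc} extend the main theorem of \cite{AS2} to affine reflection systems of all types and ranks over any torsion-free group, leaving out only its condition on a particular finite generating set. Corollary \ref{km} computes the kernel for the linear Weyl groups of untwisted extensions of symmetrizable Kac--Moody root systems, where it need not be a $2$-group. Proposition \ref{range} finds all values which the kernel can take for a semilattice of given rank and index. An appendix contains a lemma on exterior squares.

Several ideas come from earlier work. Heisenberg-like subgroups of Weyl groups appear in \cite{MS,A1,H2}, and the commutator calculus in $\hW$ in \cite{A2,AS1,AS2}. The use of the abelianization and of the map $x\mapsto x\otimes x$ is due to Hofmann \cite{H2,H3}. Relation (\ref{symbol}) is the analogue of a relation in the presentation of $K_2$ of a Kac--Moody group by Morita and Rehmann \cite{MR}. In the special case $R^\times=\pm\a+G$, the group $\hW$ is a quotient of the adjoint group of a Takasaki quandle, and related computations are in \cite{NP,C,I}.

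\section{\bf Preliminaries}\label{prel}

We write $Z(H)$ for the center of a group $H$, and $[x,y]=xyx^{-1}y^{-1}$.

\subsection{\bf The code of a subset}
Let $T$ be a subset of an $\FF_2$-vector space $E$ with $0\in T$. We identify the vector space $\FF_2^{(T)}$ with basis $T$ with the set of finite subsets of $T$, and put
\begin{equation}\label{code}
K(T)=\Big\{X\in\FF_2^{(T)}\;:\;|X|\hbox{ is even and }\sum_{x\in X}x\otimes x=0\hbox{ in }E\otimes E\Big\}.
\end{equation}
Thus $K(T)=0$ if and only if the tensors $x\otimes x$, $x\in T\setminus\{0\}$, are linearly independent. This is what it means for $T\setminus\{0\}$ to be $2$-independent. If $E=\FF_2^n$, then $X\in K(T)$ if and only if every polynomial of degree $\leq2$ sums to zero over $X$. So $K(T)$ is a shortened Reed--Muller code, and
\begin{equation}\label{full}
\dim K(\FF_2^n)=2^n-1-n-\tbinom n2 .
\end{equation}

\subsection{\bf Root systems extended by an abelian group}
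Throughout, $\rd$ is either the set of nonzero roots of a reduced irreducible locally finite root system (\cite{LN1}), or the set of real roots of a Kac--Moody algebra. We denote its Weyl group, root lattice and coroot lattice by $\dW$, $Q$ and $Q^\vee$. We use two properties of $\rd$.
\begin{itemize}
\item[(P1)] There is a subset $\Pi=\{\a_i\mid i\in J\}$ such that the $\a_i^\vee$ form a basis of $Q^\vee$, the reflections $s_i=s_{\a_i}$ generate $\dW$, and $\rd=\dW\Pi$.
\item[(P2)] $\dW$ has the presentation by conjugation.
\end{itemize}
In the finite and Kac--Moody cases, $\Pi$ is the set of simple roots and (P2) was quoted above. In infinite rank $\rd$ has type $A$, $B$, $C$ or $D$. In the usual coordinates we then take for $\Pi$ the roots $e_j-e_0$ ($j\neq0$), together with $e_0$, $2e_0$ or $e_0+e_1$ in types $B$, $C$, $D$, respectively. Here (P2) holds because any relation between reflections takes place in a finite subsystem.

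We fix a total order on $J$ and a set $\Omega\sub\Pi$ of representatives of the $\dW$-orbits in $\rd$, and we put $a_{ij}=\la\a_j,\a_i^\vee\ra$.

\begin{DEF}
Let $G$ be an abelian group. An {\it extension} $R$ of $\rd$ by $G$ is given by subsets $S_\a\sub G$, $\a\in\rd$, each containing $0$, such that
$$R^\times=\{\a+\sg\mid\a\in\rd,\ \sg\in S_\a\}\sub Q\oplus G$$
is stable under the maps $s_{\a+\sg}(\b+\tau)=\b+\tau-\la\b,\a^\vee\ra(\a+\sg)$, $\a+\sg\in R^\times$.
\end{DEF}

This covers the non-isotropic roots of extended affine root systems \cite{AABGP}, of Yoshii's root systems \cite{Y}, and of irreducible affine reflection systems (\cite{LN2}, \cite[Theorem 1.13]{AYY}), in all reduced types. For type $BC$ see Remark \ref{bc}.

Applying $s_\a$, we see that $S_\b$ depends only on the orbit of $\b$. Also
\begin{equation}\label{transl}
s_{\a+\sg}s_\a(\b+\tau)=\b+\tau+\la\b,\a^\vee\ra\sg .
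\end{equation}
Therefore the groups
$$\Lam_\b=\la S_\b\ra,\qquad I_\b=\sum_{\a\in\rd}\la\b,\a^\vee\ra\Lam_\a$$
satisfy $S_\b+I_\b=S_\b$ and $2\Lam_\b\sub I_\b\sub S_\b$. Let $T_\b$ be the image of $S_\b$ in the $\FF_2$-vector space $\bar\Lam_\b=\Lam_\b/I_\b$, and denote the quotient map by $\tau\mapsto\bar\tau$. All these objects depend only on the orbit of $\b$. We define
\begin{equation}\label{KR}
K(R)=\bigoplus_{\a\in\Omega}K(T_\a)\;\sub\; F:=\bigoplus_{\a\in\Omega}\FF_2^{(T_\a)} .
\end{equation}
From now on a subscript $\a_i$ is abbreviated to $i$.

Suppose that $\rd$ is locally finite, and write $S$ and $L$ for the sets attached to short and long roots. If there are two root lengths, with squared ratio $k\in\{2,3\}$, then $k\la S\ra\sub\la L\ra\sub\la S\ra$. We have $\bar\Lam_\b=0$ whenever $\la\b,\a^\vee\ra=-1$ for some $\a$ in the orbit of $\b$. This leaves the roots of $A_1$ and the long roots of $C_\ell$ ($\ell\geq2$), where $I_\b=2\la S\ra$, and the short roots of $B_\ell$ ($\ell\geq2$), where $I_\b=\la L\ra$. Hence, with $\ell$ possibly infinite,
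\begin{equation}\label{table}
K(R)=\left\{\begin{array}{ll}
K(S/2\la S\ra)&\hbox{in type }A_1,\\
K(S/\la L\ra)\oplus K(L/2\la S\ra)&\hbox{in type }B_2,\\
K(S/\la L\ra)&\hbox{in type }B_\ell\ (\ell\geq3),\\
K(L/2\la S\ra)&\hbox{in type }C_\ell\ (\ell\geq3),\\
0&\hbox{otherwise.}
\end{array}\right.
\end{equation}

\section{\bf The Weyl group}\label{weyl}

\subsection{\bf Construction}
For $\b\in\rd$ and $\sg,\tau\in\Lam_\b$, let $\{\sg,\tau\}_\b$ be the element $\sg\wedge\tau$ in that summand of $\bigoplus_{\a\in\Omega}\ext\Lam_\a$ which belongs to the orbit of $\b$. Let $\cZ$ be the quotient of this direct sum by the relations
\begin{equation}\label{symbol}
\{\la\b,\a^\vee\ra\sg,\tau\}_\b+\{\la\a,\b^\vee\ra\tau,\sg\}_\a=0\qquad(\a,\b\in\rd,\ \sg\in\Lam_\a,\ \tau\in\Lam_\b).
\end{equation}
Let $I_\a\wedge\Lam_\a$ be the subgroup of $\ext\Lam_\a$ generated by all $\eta\wedge\tau$ with $\eta\in I_\a$, and let $C$ be the image of $\bigoplus_{\a\in\Omega}I_\a\wedge\Lam_\a$ in $\cZ$. The left side of (\ref{symbol}) lies in this last direct sum, so
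\begin{equation}\label{C}
C=\Big(\bigoplus_{\a\in\Omega}I_\a\wedge\Lam_\a\Big)\Big/(\ref{symbol}),\qquad \cZ/C=\bigoplus_{\a\in\Omega}\ext\bar\Lam_\a .
\end{equation}

Next put $M=\bigoplus_{i\in J}\a_i^\vee\otimes\Lam_i\sub Q^\vee\otimes G$. For $m=\sum\a_i^\vee\otimes m_i\in M$ and $\b\in Q$ let $\b(m)=\sum\la\b,\a_i^\vee\ra m_i$. If $\b\in\rd$, then $\b(m)\in I_\b$. Since
\begin{equation}\label{sM}
s_i(m)=m-\a_i^\vee\otimes\a_i(m),
\end{equation}
$M$ is stable under $\dW$. In particular $\a^\vee\otimes\Lam_\a\sub M$ for all $\a\in\rd$.

Let $N$ be the set $\cZ\times M$ with the product $(z,m)(z',m')=(z+z'+f(m,m'),m+m')$, where
$$f(m,m')=\sum_i\{m_i,m_i'\}_i+\sum_{i>j}\{a_{ij}m_i,m_j'\}_j .$$
As $f$ is biadditive, $N$ is a central extension of $M$ by $\cZ$. Inside $N$ we write $\cZ$ multiplicatively. For $n=(z,m)$ put $\b(n)=\b(m)$, and for $\sg\in\Lam_\a$ put $x_\a(\sg)=(0,\a^\vee\otimes\sg)$. Then $(z,m)=z\prod_ix_i(m_i)$, the product being taken in increasing order.

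\begin{lem}\label{action}
$\dW$ acts on $N$ by automorphisms, trivially on $\cZ$, in such a way that $w(x_\a(\sg))=x_{w\a}(\sg)$. For $\a\in\rd$, $\sg,\tau\in\Lam_\a$ and $n\in N$ we have

(i) $x_\a(\sg)x_\a(\tau)=\{\sg,\tau\}_\a\,x_\a(\sg+\tau)$,

(ii) $[n,x_\a(\tau)]=\{\a(n),\tau\}_\a$,

(iii) $s_\a(n)=n\,x_\a(-\a(n))$.
\end{lem}

\begin{proof}
For $\a\in\Pi$, (i) is immediate. The formula $[x_i(\sg),x_j(\tau)]=\{a_{ij}\sg,\tau\}_j$ follows from the definition of $f$ if $i\geq j$, and from (\ref{symbol}) if $i<j$. Commutators in $N$ are bimultiplicative, so (ii) holds for $\a\in\Pi$.

Define $\tilde s_i(n)=n\,x_i(-\a_i(n))$. If $\eta=\a_i(n)$ and $\eta'=\a_i(n')$, then by (i) and (ii)
$$\tilde s_i(n)\tilde s_i(n')=nn'\,\{\eta',\eta\}_i\,x_i(-\eta)x_i(-\eta')=nn'\,x_i(-\eta-\eta')=\tilde s_i(nn').$$
So $\tilde s_i$ is an endomorphism of $N$. It is the identity on $\cZ$ and induces $s_i$ on $M$.

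For a cyclic subgroup $\Gamma$ of $G$, let $N_\Gamma$ be the set of all $(0,m)$ with every $m_i$ in $\Gamma$. A symbol with both entries in the cyclic group $\Gamma\cap\Lam_j$ is zero, so $f$ vanishes on pairs of such $m$. Hence $N_\Gamma$ is a subgroup which maps injectively to $M$. It is stable under each $\tilde s_i$. If $s_{i_1}\cdots s_{i_r}=1$, then $\tilde s_{i_1}\cdots\tilde s_{i_r}$ is trivial on $M$, and therefore on every $N_\Gamma$. It is then trivial on $N$, which is generated by $\cZ$ and the $N_\Gamma$. Thus $s_i\mapsto\tilde s_i$ defines an action of $\dW$.

The elements $w(x_\a(\sg))$ and $x_{w\a}(\sg)$ lie in $N_{\ZZ\sg}$ and have the same image in $M$, so they are equal. Finally, (i)--(iii) for $\a=w\a_i$ follow from the case of $\a_i$ by applying $w$, because $(w\a_i)(w(n))=\a_i(n)$.
\end{proof}

\begin{DEF}\label{defW}
The {\it Weyl group} $\w$ of $R$ is the subgroup of $N\rtimes\dW$ generated by the elements $w_{\a+\sg}=x_\a(\sg)s_\a$, $\a+\sg\in R^\times$.
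\end{DEF}

In type $A_1$, with $G=\la S\ra$, relation (\ref{symbol}) is vacuous. Then $N=\ext G\times G$ with the cocycle $\sg\wedge\tau$, and $s_\a(z,\sg)=(z,-\sg)$. This is the definition in \cite[Section 3]{H3}.

The group $N\rtimes\dW$ acts on $R^\times$ by $w(\b+\tau)=w\b+\tau$ and $n(\b+\tau)=\b+\tau+\b(n)$. By (\ref{transl}), $w_a$ acts as $s_a$. We have $w_{\a+\sg}^2=x_\a(\sg)x_\a(-\sg)=1$, and
$$gw_bg^{-1}=w_{g(b)}\qquad(g\in N\rtimes\dW,\ b\in R^\times).$$
Indeed, this is clear for $g\in\dW$. For $n\in N$ and $\eta=\b(n)$, Lemma \ref{action} gives
$$n\,x_\b(\tau)s_\b\,n^{-1}=n\,x_\b(\tau)n^{-1}x_\b(\eta)s_\b=\{\eta,\tau\}_\b\{\tau,\eta\}_\b\,x_\b(\tau+\eta)s_\b=w_{\b+\tau+\eta}.$$
So $\hw_a\mapsto w_a$ defines an epimorphism $\psi:\hW\to\w$.

\begin{lem}\label{q}
There is a homomorphism $q:N\to\bigoplus_{\a\in\Omega}\bar\Lam_\a\otimes\bar\Lam_\a$ which sends $x_\a(\sg)$, $\a\in\Omega$, to $\bar\sg\otimes\bar\sg$ in the summand of $\a$. Its kernel is generated by $C$ and the elements $x_i(\eta)$, $i\in J$, $\eta\in I_i$.
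\end{lem}

\begin{proof}
By (\ref{sM}), $\dW$ acts trivially on $M/\bigoplus_i\a_i^\vee\otimes I_i$. If $\a_i\neq\a_j$ lie in the same orbit and $\sg\in\Lam_i$, it follows that $\a_i^\vee\otimes\sg-\a_j^\vee\otimes\sg$ vanishes in this quotient, so $\sg\in I_i$. Hence
\begin{equation}\label{omega}
\bar\Lam_i=0\quad\hbox{for }\a_i\in\Pi\setminus\Omega .
\end{equation}
For an $\FF_2$-space $E$, the map $x\wedge y\mapsto x\otimes y+y\otimes x$ embeds $\ext E$ in $E\otimes E$. In terms of a basis, its image consists of the symmetric tensors with zero diagonal. By (\ref{C}) these maps define a homomorphism $q_0$ on $\cZ$ with kernel $C$. Put
$$q(z,m)=q_0(z)+\sum_{\a_i\in\Omega}\bar m_i\otimes\bar m_i .$$
Since $q_0(f(m,m'))=\sum_i(\bar m_i\otimes\bar m_i'+\bar m_i'\otimes\bar m_i)$, this is a homomorphism. Looking at the diagonal and using (\ref{omega}), we find that $q(z,m)=0$ if and only if $m_i\in I_i$ for all $i$ and $z\in C$.
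\end{proof}

\subsection{\bf Comparison with the linear Weyl group}\label{linear}
In this subsection $\rd$ is locally finite or symmetrizable, and $G$ is a subgroup of a vector space $\cV^0$ over a field $\FF$ of characteristic zero. Let $\dot\cV$ be $\FF\otimes Q$ in the locally finite case and the dual of the Cartan subalgebra in the Kac--Moody case, with the usual non-degenerate invariant form. We identify $\a^\vee$ with $d_\a\a$, where $d_\a=2/(\a,\a)$. Extend the form to $\tilde\cV=\dot\cV\oplus\cV^0\oplus(\cV^0)^*$ by the dual pairing. The {\it linear Weyl group} $\w_{lin}$ is generated by the orthogonal reflections $r_a$ of $\tilde\cV$, $a\in R^\times$.

If $\rd$ is locally finite and $\cV^0=\FF\otimes_\ZZ G$, then $\w_{lin}$ is called the {\it hyperbolic Weyl group} (cf.\ \cite{AN}). For an extended affine root system it is the extended affine Weyl group.

Since $d_\b\la\b,\a^\vee\ra=(\a^\vee,\b^\vee)$ is symmetric in $\a$ and $\b$, there is a homomorphism
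$$\theta:\cZ\to{\textstyle\bigwedge^2_\FF}\cV^0,\qquad\{\sg,\tau\}_\a\mapsto d_\a\,\sg\wedge\tau .$$

\begin{pro}\label{compare}
(i) The assignment $w_a\mapsto r_a$ defines an epimorphism $\w\to\w_{lin}$ with kernel $\w\cap\ker(\theta)$.

(ii) Let $\cV^0=\FF\otimes_\ZZ G$. If $\rd$ is locally finite, or is a single $\dW$-orbit, then $\theta$ is injective, and so $\w\cong\w_{lin}$.
\end{pro}

\begin{proof}
(i) The space $\bigwedge^2_\FF\tilde\cV$ embeds in $\mathrm{End}(\tilde\cV)$ by $(u\wedge v)(y)=(y,u)v-(y,v)u$. Let $u,v\in\dot\cV$ and $\sg,\tau\in\cV^0$. The operators $u\wedge\sg$ and $\sg\wedge\tau$ span a Lie algebra of nilpotent operators, in which $\sg\wedge\tau$ is central and the bracket of $u\wedge\sg$ with $v\wedge\tau$ is $(u,v)\,\sg\wedge\tau$. Put
$$\phi(z)=\exp\theta(z),\qquad\phi(x_i(\sg))=\exp(\a_i^\vee\wedge\sg).$$
We have $(\a_i^\vee,\a_i^\vee)=2d_i$ and $(\a_i^\vee,\a_j^\vee)=a_{ij}d_j$. So by the Campbell--Hausdorff formula $\phi$ respects the relations $x_i(\sg)x_i(\tau)=\{\sg,\tau\}_ix_i(\sg+\tau)$ and $[x_i(\sg),x_j(\tau)]=\{a_{ij}\sg,\tau\}_j$. These define $N$ as a central extension by $\cZ$, so $\phi$ extends to $N$.

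The operators $\a_i^\vee\wedge\sg$ with fixed $\sg$ commute, so $\phi(x_\a(\sg))=\exp(\a^\vee\wedge\sg)$ for all $\a\in\rd$. Hence $\phi$ is $\dW$-equivariant and extends to $N\rtimes\dW$. Both $\exp(\a^\vee\wedge\sg)$ and $r_{\a+\sg}r_\a$ send $y$ to
$$y+(y,\a^\vee)\sg-(y,\sg)\a^\vee-d_\a(y,\sg)\sg ,$$
and so $\phi(w_a)=r_a$. An element of $\ker(\phi)$ acts trivially on $(\dot\cV\oplus\cV^0)/\cV^0$, so it is of the form $(z,m)\in N$. As $\log\phi(z,m)\equiv\sum\a_i^\vee\wedge m_i$ modulo $\bigwedge^2_\FF\cV^0$, we get $m=0$. Thus $\ker(\phi)=\ker(\theta)$.

(ii) Write $z\in\cZ$ as a finite sum of symbols. Their entries generate a free abelian group $A$ of finite rank $\nu$. It suffices to find a basis $\sg_1,\ldots,\sg_\nu$ of $A$ and elements $z_{rs}$, $r<s$, such that $z$ is an integral combination of the $z_{rs}$ and $\theta(z_{rs})$ is a nonzero multiple of $\sg_r\wedge\sg_s$. If there is one orbit, take any basis and $z_{rs}=\{\sg_r,\sg_s\}$.

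Otherwise there are two orbits, the short and the long roots, and (\ref{symbol}) gives
$$\{\sg,\tau\}_{sh}=\{k\sg,\tau\}_{lg}\qquad(\sg\in\la S\ra,\ \tau\in\la L\ra).$$
The group $B=A\cap\la L\ra$ contains $kA$, and $k$ is prime. So we may choose the basis so that $k\sg_1,\ldots,k\sg_t,\sg_{t+1},\ldots,\sg_\nu$ is a basis of $B$. Let $z_{rs}=\{\sg_r,\sg_s\}_{sh}$ if $r\leq t$, and $z_{rs}=\{\sg_r,\sg_s\}_{lg}$ if $r>t$. The other symbols formed from the bases of $A$ and $B$ are
$$\begin{array}{ll}
\{k\sg_r,k\sg_s\}_{lg}=kz_{rs}&(r<s\leq t),\\
\{k\sg_r,\sg_s\}_{lg}=z_{rs}&(r\leq t<s),\\
\{\sg_r,\sg_s\}_{sh}=kz_{rs}&(t<r<s).
\end{array}$$
Hence $z$ is an integral combination of the $z_{rs}$.
\end{proof}

\section{\bf Presentation by conjugation}\label{pres}

We return to an arbitrary extension $R$ of $\rd$ by an abelian group $G$. Note that $\hw_{-a}=\hw_a$, by the second defining relation with $b=a$. For $\sg\in S_\a$ put
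$$t_\a(\sg)=\hw_{\a+\sg}\hw_\a,\qquad\hbox{so that}\qquad\psi(t_\a(\sg))=x_\a(\sg).$$
Since $s_{\a+\sg}(\a)=-(\a+2\sg)$, we have
\begin{equation}\label{square}
t_\a(\sg)^2=t_\a(2\sg).
\end{equation}
Let $H_\a$ be the subgroup generated by the $t_\a(\sg)$, $\sg\in S_\a$, and let $H$ be generated by all the $H_\a$. By (P2), $\psi$ maps $\la\hw_\a\mid\a\in\rd\ra$ isomorphically onto $\dW$, and we identify these groups. Then $wt_\a(\sg)w^{-1}=t_{w\a}(\sg)$ for $w\in\dW$. It follows that $\hW=H\dW$ and $H=\psi^{-1}(N)$. For $h\in H$ write $\b(h)=\b(\psi(h))$. Then $\b(H)=I_\b$, and by (\ref{transl})
\begin{equation}\label{conj}
h\hw_{\b+\tau}h^{-1}=\hw_{\b+\tau+\b(h)} .
\end{equation}
So $\psi^{-1}(\cZ)$ is central in $\hW$. It contains $\ker(\psi)$ and $[H,H]$. In particular commutators in $H$ are bimultiplicative.

\begin{lem}\label{comm}
$\psi$ maps $[H,H]$ isomorphically onto $C$. Moreover
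\begin{equation}\label{add}
t_\b(\eta+\tau)\equiv t_\b(\eta)t_\b(\tau)\pmod{[H,H]}\qquad(\eta\in I_\b,\ \tau\in S_\b).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta\in I_\b$ and $\tau\in\Lam_\b$. Choose $h\in H$ with $\b(h)=\eta$ and $g\in H_\b$ with image $\b^\vee\otimes\tau$ in $M$, and put
$$c_\b(\eta,\tau)=[h,g].$$
This does not depend on $h$, since by (\ref{conj}) an element with $\b(h)=0$ centralizes $H_\b$. It does not depend on $g$, since two choices differ by a central element. So $c_\b:I_\b\times\Lam_\b\to[H,H]$ is well defined and bimultiplicative. The values of the $c_\b$ generate $[H,H]$, and $\psi(c_\b(\eta,\tau))=\{\eta,\tau\}_\b$ by Lemma \ref{action}(ii). As these values are central, conjugation by $w\in\dW$ gives $c_{w\b}=c_\b$.

For $\tau\in S_\b$ we may take $g=t_\b(\tau)$, and then (\ref{conj}) gives
$$c_\b(\eta,\tau)=\hw_{\b+\eta+\tau}\hw_{\b+\eta}\,t_\b(\tau)^{-1}=t_\b(\eta+\tau)\,t_\b(\eta)^{-1}\,t_\b(\tau)^{-1}.$$
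This proves (\ref{add}). Together with (\ref{square}) it shows that $c_\b(\eta,\eta)=1$ for $\eta\in I_\b$. Taking $h=g$ in the definition gives $c_\b(2\tau,\tau)=1$ for $\tau\in\Lam_\b$. By Lemma \ref{exterior}, $c_\b$ therefore defines a homomorphism $I_\b\wedge\Lam_\b\to[H,H]$.

If $g\in H_\a$ and $g'\in H_\b$ lie over $\a^\vee\otimes\sg$ and $\b^\vee\otimes\tau$, then
$$c_\b(\la\b,\a^\vee\ra\sg,\tau)\,c_\a(\la\a,\b^\vee\ra\tau,\sg)=[g,g'][g',g]=1 .$$
So by (\ref{C}) the $c_\b$ induce an epimorphism $c:C\to[H,H]$. Since $\psi c$ is the identity of $C$, the lemma follows.
\end{proof}

Since $\b(H)=I_\b$, two roots $\b+\tau$ and $\b'+\tau'$ lie in the same $\w$-orbit if and only if $\b'\in\dW\b$ and $\bar\tau=\bar\tau'$. So the orbits correspond to the basis vectors of the space $F$ in (\ref{KR}). Sending $\hw_a$ to the orbit of $a$ respects the defining relations and gives an epimorphism
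$$\pi:\hW\to F.$$

\begin{pro}\label{kernel}
$\pi$ maps $\ker(\psi)$ isomorphically onto $K(R)$.
\end{pro}

\begin{proof}
Let $H_0$ be the subgroup generated by $[H,H]$ and the $t_i(\eta)$, $i\in J$, $\eta\in I_i$. It is normal in $H$, and $\psi(H_0)=\ker(q)$ by Lemmas \ref{q} and \ref{comm}.

We first show that $\psi$ is injective on $H_0$. By (\ref{add}), any $h\in H_0$ can be written as $c\prod_it_i(\eta_i)$ with $c\in[H,H]$ and $\eta_i\in I_i$. Its image in $M$ is $\sum\a_i^\vee\otimes\eta_i$. If $\psi(h)=1$, then all $\eta_i$ vanish, and $c=1$ by Lemma \ref{comm}.

Next we determine $H/H_0$. For $h\in H$, (\ref{conj}) gives
$$\hw_{\a_i}h\hw_{\a_i}=h\,(h^{-1}\hw_{\a_i}h)\,\hw_{\a_i}=h\,t_i(-\a_i(h))\in hH_0 .$$
By (P1), $\dW$ therefore normalizes $H_0$ and acts trivially on $H/H_0$. So this abelian group is generated by the classes of the $t_\a(\sg)$ with $\a\in\Omega$. By (\ref{add}) and (\ref{square}), such a class depends only on $\a$ and $\bar\sg$, has square $1$, and is trivial if $\bar\sg=0$. Now $\pi(H_0)=0$, and for $\bar\sg\neq0$ the element $\pi(t_\a(\sg))$ is the subset $\{0,\bar\sg\}$ of $T_\a$. These subsets form a basis of
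$$F_0=\{(X_\a)\in F\mid\hbox{every }|X_\a|\hbox{ is even}\}.$$
Hence $\pi$ induces an isomorphism $H/H_0\cong F_0$. Since $\ker(\psi)\sub H$ and $\ker(\psi)\cap H_0=1$, the map $\pi$ is injective on $\ker(\psi)$.

Finally let $h\in H$ and $\pi(h)=(X_\a)$. Then
$$q(\psi(h))=\Big(\sum_{x\in X_\a}x\otimes x\Big)_{\a\in\Omega},$$
because both sides are homomorphisms in $h$ which vanish on $H_0$ and agree on the $t_\a(\sg)$, $\a\in\Omega$. Therefore
$$\pi(h)\in K(R)\iff\psi(h)\in\psi(H_0)\iff h\in H_0\ker(\psi).$$
As $K(R)\sub F_0=\pi(H)$, we get $\pi(\ker(\psi))=K(R)$.
\end{proof}

As in \cite{H1}, we call $R$ {\it minimal} if there is no $\w$-orbit $O\sub R^\times$ such that the $w_a$, $a\notin O$, generate $\w$.

\begin{thm}\label{main}
Let $\rd$ be a reduced irreducible locally finite root system or the set of real roots of a Kac--Moody algebra. Let $R$ be an extension of $\rd$ by an arbitrary abelian group, with Weyl group $\w$ as in Definition \ref{defW}. Then there is an isomorphism
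$$\hW\cong\w\times K(R)$$
under which $\psi$ is the first projection. The following are equivalent:

(a) $\w$ has the presentation by conjugation.

(b) $T_\a\setminus\{0\}$ is $2$-independent for every $\a\in\rd$.

(c) $R$ is minimal.
\end{thm}

\begin{proof}
Choose a linear projection $\rho$ of $F$ onto $K(R)$. By Proposition \ref{kernel}, $\rho\pi$ maps $\ker(\psi)$ isomorphically onto $K(R)$. So $(\psi,\rho\pi):\hW\to\w\times K(R)$ is an isomorphism. This also gives (a)$\Leftrightarrow$(b).

If (a) holds, then $\pi$ is an epimorphism of $\w$ onto $F$, and the $w_a$ with $a$ outside a given orbit are sent into a proper subspace. So (c) holds.

Suppose that (b) fails. Choose a nonempty $X\in K(T_\a)$, $\a\in\Omega$, and a nonzero $x\in X$. Let $O$ be the orbit corresponding to $x$. The subgroup $\w'=\la w_a\mid a\notin O\ra$ is normal, and it contains $\dW$ because $x\neq0$. Hence $\w/\w'$ is a quotient of $H$, and so is nilpotent. In its abelianization all $w_a$, $a\in O$, have the same image $u$, which generates the abelianization and satisfies $u^2=1$. By Proposition \ref{kernel}, $\ker(\psi)$ contains a word with an odd number of letters from $O$, so $u=1$. A nilpotent group with trivial abelianization is trivial. Thus $\w'=\w$, and (c) fails.
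\end{proof}

Type $A_1$ gives the answer to the question at the end of \cite{H3}.

\begin{cor}\label{hofmann}
Let $R^\times=\pm\a+S$ be of type $A_1$, where $G=\la S\ra$ is any abelian group. Then the Weyl group of \cite{H3} has the presentation by conjugation if and only if the nonzero elements of the image of $S$ in $G/2G$ are $2$-independent.
\end{cor}

\begin{cor}\label{ars}
Let $\rd$ be locally finite and $G$ torsion-free, and let $\w_{lin}$ be the hyperbolic Weyl group. Then $\hW\cong\w_{lin}\times K(R)$, with $K(R)$ given by (\ref{table}). If $R^\times\neq\rd$, then $\ker(\psi)$ is the torsion subgroup of $Z(\hW)$, and (a)--(c) are also equivalent to each of the following:

(d) $\hW$ and $\w_{lin}$ are isomorphic as abstract groups.

(e) $Z(\hW)\cong Z(\w_{lin})$.

(f) $Z(\hW)$ is torsion-free.
\end{cor}

\begin{proof}
By Proposition \ref{compare}, $\w\cong\w_{lin}$ and $\cZ$ is torsion-free. In view of Theorem \ref{main}, it is enough to show that $Z(\w)\sub\cZ$ when $R^\times\neq\rd$. Let $g\in Z(\w)$. Then $r_{g(a)}=r_a$, and so $g(a)=\pm a$, for all $a\in R^\times$. Each $S_\a$ contains some $\sg\neq0$. If $g(\a)=-\a$, then $g(\a+\sg)=-\a+\sg\neq\pm(\a+\sg)$. So $g$ fixes every $\a\in\rd$, that is, $g=(z,m)\in N$ with $\a(m)=0$ for all $\a$. Every finite principal submatrix of $(a_{ij})$ is nonsingular, since the form is positive definite on $Q$. As $G$ is torsion-free, $m=0$.
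\end{proof}

\begin{rem}\label{bc}
In type $BC_\ell$ we have $R^\times=(\rd_{sh}+S)\cup(\rd_{lg}+L)\cup(\rd_{ex}+E)$, where $0\in S$, $0\in L$, and the middle term is absent if $\ell=1$. Replacing each short root $a$ by $2a$ does not change its reflection. It produces the extension
$$R'^\times=(\rd_{lg}+L)\cup(\rd_{ex}+(E\cup2S))$$
of type $C_\ell$, where $C_1=A_1$ and $C_2=B_2$. (For a similar reduction see \cite{H1}.) The group $\hW(R')$ is obtained from $\hW(R)$ by identifying generators with the same image in $R'^\times$. With this convention, which for torsion-free $G$ is that of \cite{H2}, Theorem \ref{main} and Corollary \ref{ars} cover type $BC_\ell$.

If $G$ is torsion-free and the generators are kept distinct, the kernel of $\hW(R)\to\hW(R')$ is generated by the elements $\hw_a\hw_{2a}$ with $a,2a\in R^\times$. These are central. Hence they have square $1$ and depend only on the orbit of $a$. Those from different orbits are independent in the abelianization. As in Theorem \ref{main}, it follows that $\hW(R)$ is the direct product of $\hW(R')$ and a direct sum of copies of $\ZZ_2$, one for each such orbit.
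\end{rem}

In the setting of Subsection \ref{linear}, Theorem \ref{main} and Proposition \ref{compare} give
\begin{equation}\label{lin}
\ker(\hW\to\w_{lin})\cong K(R)\times(\w\cap\ker(\theta)).
\end{equation}
Part (i) of the next result extends the theorem of Krylyuk \cite{K}.

\begin{cor}\label{km}
Let $\rd$ be the set of real roots of an indecomposable symmetrizable generalized Cartan matrix $(a_{ij})$. Let $G$ be torsion-free and $\cV^0=\FF\otimes_\ZZ G$.

(i) If $|J|>1$ and $a_{ij}\in\{0,-1\}$ for $i\neq j$, then $\w_{lin}$ has the presentation by conjugation.

(ii) Let $G=\ZZ^\nu$ and $R^\times=\rd+G$. Let $\epsilon$ be the number of $j\in J$ such that $a_{ij}$ is even for all $i$. Let $P$ be the abelian group with generators $p_i$, $i\in J$, and relations $a_{ij}p_j=a_{ji}p_i$, and let $P_{tor}$ be its torsion subgroup. Then
$$\ker(\hW\to\w_{lin})\cong\ZZ_2^{\,\epsilon\left(2^\nu-1-\nu-\binom\nu2\right)}\times P_{tor}^{\,\binom\nu2}.$$

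(iii) Every finite abelian group occurs as such a kernel with $\nu=2$.
\end{cor}

\begin{proof}
(i) Here $\rd$ is a single orbit and $\bar\Lam_\a=0$. Apply (\ref{lin}) and Proposition \ref{compare}(ii).

(ii) We have $I_j=\sum_ia_{ij}G$. This is $2G$ for $\epsilon$ values of $j$, and $G$ for the others. So by (\ref{omega}) and (\ref{full}) the first factor is $K(R)$.

Conjugate simple roots are joined by a path of edges with $a_{ij}=a_{ji}=-1$, so $p_{w\a_j}:=p_j$ is well defined. Let $B$ be the symmetric $P$-valued form on $Q^\vee$ with $B(\a_i^\vee,\a_j^\vee)=a_{ij}p_j$. From $B(y,\a_j^\vee)=\la\a_j,y\ra p_j$ we see that $B$ is invariant under each $s_j$. Hence $B(y,\b^\vee)=\la\b,y\ra p_\b$ for all $\b\in\rd$, and by symmetry $\la\b,\a^\vee\ra p_\b=\la\a,\b^\vee\ra p_\a$. Thus $\{\sg,\tau\}_\b\mapsto(\sg\wedge\tau)\otimes p_\b$ respects (\ref{symbol}). It is an isomorphism $\cZ\cong\ext G\otimes P$, with inverse $(\sg\wedge\tau)\otimes p_j\mapsto\{\sg,\tau\}_j$.

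By indecomposability $P$ has rank at most one, so the kernel of the nonzero map $p_i\mapsto d_i$ is $P_{tor}$. Therefore $\ker(\theta)=\ext G\otimes P_{tor}$. Finally $\cZ\sub\w$ by Lemma \ref{action}(i), and (\ref{lin}) applies.

(iii) Let $J=\{0,\ldots,r\}$ and $a_{0i}=a_{i0}=-n_i$ for $i\geq1$, with all other off-diagonal entries zero. Then $P_{tor}=\ZZ_{n_1}\times\cdots\times\ZZ_{n_r}$.
\end{proof}

We end with extended affine root systems. In the non-simply laced types one has $S=S_1\oplus\la S_2\ra$ and $L=k\la S_1\ra\oplus S_2$ for two semilattices $S_1,S_2$ (see \cite{AABGP}). For a semilattice $U$ put $\delta(U)=\dim K(U/2\la U\ra)$, and recall that its {\it index} is $|U/2\la U\ra|-1$. By (\ref{table}), the dimension of $\ker(\psi)$ is
$$\delta(S),\qquad\delta(S_1)+\delta(S_2),\qquad\delta(S_1),\qquad\delta(S_2)$$
in types $A_1$, $B_2$, $B_\ell$, $C_\ell$ ($\ell\geq3$), respectively. So the next result gives all possible numbers of integral collections for given ranks and indices.

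\begin{pro}\label{range}
Let $n\geq1$, $m$ and $\delta\geq0$ be integers, and put $e=m-n-\delta$. There is a semilattice $U$ of rank $n$ and index $m$ with $\delta(U)=\delta$ if and only if
$$0\leq e\leq\tbinom n2\qquad\hbox{and}\qquad m-n\leq2^a+2^b-a-2,$$
where $e=\binom a2+b$ with $0\leq b<a$.
\end{pro}

\begin{proof}
Semilattices of rank $n$ and index $m$ correspond to spanning subsets $T\sub\FF_2^n$ with $0\in T$ and $|T|=m+1$. Fix a monomial order on $\FF_2[X_1,\ldots,X_n]$ which refines the degree. Call a monomial standard if, as a function on $T$, it is not a linear combination of smaller monomials. Standard monomials are square-free and their divisors are standard, so they are the faces of a simplicial complex $\Delta$. Those of degree $\leq j$ form a basis of the functions on $T$ of degree $\leq j$. Hence $\Delta$ has $n$ vertices and $m+1$ faces, including the empty one, and $\dim K(T)$ is the number of faces with at least three vertices.

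Every complex on $n$ vertices arises in this way. Indeed, take for $T$ the characteristic vectors of its faces. The monomials of non-faces vanish on $T$, so by counting the faces are exactly the standard monomials.

Thus $U$ exists if and only if some complex has $n$ vertices, $e$ edges and $\delta$ larger faces. This forces $0\leq e\leq\binom n2$. By the Kruskal--Katona theorem \cite{Kru,Ka}, a complex with $\binom a2+b$ edges has at most $\binom aj+\binom b{j-1}$ faces with $j$ vertices, for each $j\geq2$. Summing over $j$ gives $e+\delta\leq2^a+2^b-a-2$. Equality holds for the clique complex of a complete graph on $a$ vertices with, if $b>0$, one further vertex joined to $b$ of them, all remaining vertices being isolated. Removing maximal faces with at least three vertices one at a time gives every smaller $\delta$.
\end{proof}

\section{\bf Appendix}

The following fact was used in Lemma \ref{comm}. It is the step that makes a basis of $G$ unnecessary.

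\begin{lem}\label{exterior}
Let $2\Lam\sub I\sub\Lam$ and $B$ be abelian groups. Let $c:I\times\Lam\to B$ be a biadditive map with $c(\eta,\eta)=0$ for $\eta\in I$ and $c(2\tau,\tau)=0$ for $\tau\in\Lam$. Then there is a homomorphism from the subgroup $I\wedge\Lam$ of $\ext\Lam$ to $B$ which sends $\eta\wedge\tau$ to $c(\eta,\tau)$.
\end{lem}

\begin{proof}
Embed $B$ in a divisible group $B'$. It suffices to extend $c$ to an alternating biadditive map $\Lam\times\Lam\to B'$. Let $(\tau_j)$ be a totally ordered family in $\Lam$ lifting a basis of the $\FF_2$-space $\Lam/I$. Then $\Lam$ is the quotient of $A=I\oplus\bigoplus_j\ZZ u_j$ by the elements $v_j=2u_j-2\tau_j$, where $2\tau_j$ is taken in the summand $I$ and $u_j$ maps to $\tau_j$.

For $j<l$ choose $b_{jl}\in B'$ with $2b_{jl}=c(2\tau_j,\tau_l)$. Let $\tilde c$ be the alternating form on $A$ with
$$\tilde c(\eta,\eta')=c(\eta,\eta'),\qquad\tilde c(\eta,u_j)=c(\eta,\tau_j),\qquad\tilde c(u_j,u_l)=b_{jl}\quad(\eta,\eta'\in I,\ j<l).$$
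Then $\tilde c(\eta,v_j)=0$ for $\eta\in I$, and
$$\tilde c(v_j,u_l)=2\tilde c(u_j,u_l)-c(2\tau_j,\tau_l).$$
This vanishes for $j<l$ by the choice of $b_{jl}$, and for $j=l$ by hypothesis. For $j>l$ it equals $-c(2\tau_l,\tau_j)-c(2\tau_j,\tau_l)$, which vanishes by polarizing $c(2\tau,\tau)=0$. So the $v_j$ lie in the radical of $\tilde c$, and $\tilde c$ descends to the required form on $\Lam$.
\end{proof}

\end{document}
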